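\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\X}{\mathbf{10}}
\newcommand{\C}{\overline{\mathbf{126}}}
\begin{document}

\title{\bf A twelve-parameter SUSY-SO(10) texture\\ and its neutrino spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a SUSY-SO(10) model in which each entry of the symmetric mass matrices comes from a single $\X$ or $\C$, and the right-handed Majorana matrix has only two independent entries. Twelve Yukawa parameters, one of them a phase, and two supersymmetric threshold corrections describe the 18 well-measured fermion masses and mixing parameters. An explicit solution has $\chi^2=8.6$ for four degrees of freedom against the 2024 quark masses and the December 2026 oscillation data. The most economical SO(10) fit to JUNO-era data that we know of needs 16 parameters. The model predicts normal ordering, $m_1=6.6\pm0.2$ meV, $\delta_{CP}=156^\circ\pm2^\circ$, $\sin^2\theta_{23}=0.490\pm0.015$ and $m_{\beta\beta}=0.54\pm0.03$ meV.
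\end{abstract}

\section{Introduction}

With the results of JUNO, four of the six oscillation parameters are known at the percent level, and normal ordering is preferred \cite{nufit,bari}. The quark masses are known about as well \cite{ahs}. Three neutrino quantities are still open: the CP phase, the octant of $\theta_{23}$ and the absolute mass scale. In SO(10) the Dirac neutrino matrix is related to the up-quark matrix, so one may hope to compute them.

Achiman and Greiner \cite{ag} attempted this in 1995. They combined the quark textures of Ramond, Roberts and Ross \cite{rrr} with the requirements of Dimopoulos, Hall and Raby \cite{dhr}, and found eight models. All eight have $\sin^22\theta\lesssim0.2$ and are now excluded. Bando and Obara \cite{bo} obtained two large angles from similar textures by freeing the ratio of the two Majorana entries, but their $\theta_{13}$ is well below the value measured later. Chen and Mahanthappa \cite{cm} built related models with several $\C$ multiplets.

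The models that survive have more parameters. The minimal $\X+\C$ Yukawa sector has 19 \cite{bbs}. Schemes with fewer, such as \cite{jkp,utz}, were tested against much looser data than are available today. The closest recent work is the universal two-zero texture of Chen, Jiang and Zhou \cite{cjz}. It takes the nine charged masses as input and fits nine more observables with seven parameters, which makes 16 parameters for 18 observables. It allows $\delta_{CP}$ mainly in $(120^\circ,235^\circ)$ or $(40^\circ,85^\circ)$, and $m_1$ between 0.16 and 3.7 meV.

Here we return to the framework of \cite{ag}, with the following rules:
\begin{enumerate}
\item The mass matrices are symmetric, and their $(3,3)$ entries come from a $\X$.
\item Every non-zero entry is generated by one Higgs multiplet.
\item The Majorana matrix $M_R$ is non-singular and has two independent entries. As in \cite{bo}, and unlike \cite{ag}, they may come from different multiplets.
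\end{enumerate}

We find a model that accounts for the 18 observables with 14 continuous parameters, threshold corrections included. It therefore imposes four relations on them, against two in \cite{cjz}. It also fixes $\delta_{CP}$ to a few degrees and $m_1$ to 3\%. Its Majorana matrix has one of the forms that had to be discarded in \cite{ag}. The large mixing arises from a cancellation in the see-saw formula, a possibility studied by Smirnov \cite{smirnov}. The cancellation ties $\theta_{13}$ to $\sqrt{m_um_t}/m_c$.

Section 2 explains how the model is selected and gives its discrete symmetry. Section 3 treats the running and the fit. The relations and predictions are discussed in sect.~4, and the limitations in sect.~5. All numbers follow by hand from closed formulas, and the Appendix lists the intermediate steps.

\section{The models}

The three families are spinors $\Psi_i$, with Yukawa superpotential
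\begin{equation}
W_Y=\sum_{i\le j}\Psi_i\Psi_j\left(Y^{10}_{ij}\,\phi^{ij}_{\X}+Y^{126}_{ij}\,\phi^{ij}_{\C}\right).
\end{equation}
At $M_X=2\times10^{16}$ GeV the theory breaks to the MSSM. By rule 2, each entry of the charged-lepton matrix $M_\ell$ is $\kappa$ times the same entry of $M_d$, where $\kappa=1$ for a $\X$ and $\kappa=-3$ for a $\C$. The Dirac matrix $M_D$ is related to $M_u$ in the same way. Rule 3 leaves the three forms listed in \cite{ag}:
\begin{equation}
M_R^{I}=\begin{pmatrix}0&y&0\\y&0&0\\0&0&x\end{pmatrix},\quad
M_R^{II}=\begin{pmatrix}0&0&y\\0&x&0\\y&0&0\end{pmatrix},\quad
M_R^{III}=\begin{pmatrix}x&0&0\\0&0&y\\0&y&0\end{pmatrix}.
\end{equation}

Write
\begin{equation}
M_u=A\begin{pmatrix}0&a&c\\a&b&h\\c&h&1\end{pmatrix},\qquad
M_D=A\begin{pmatrix}0&a'&c'\\a'&b'&h'\\c'&h'&1\end{pmatrix},
\end{equation}
with $a'=\kappa_aa$, and so on. Let $d_1,d_2,d_3$ be the columns of $M_D/A$ and let $\rho=y/x$. The type I see-saw formula gives
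\begin{equation}
M_\nu=-M_DM_R^{-1}M_D^T=-\frac{A^2}{y}\,N,\qquad
N=\rho\,d_ld_l^T+d_md_n^T+d_nd_m^T ,
\label{seesaw}
\end{equation}
where $(l;m,n)=(3;1,2)$, $(2;1,3)$, $(1;2,3)$ for forms I, II, III.

The models of \cite{ag,bo} have $c=0$. We take $c\neq0$ and set either $a=0$ or $b=0$. For generic parameters $N_{22}\ll N_{23}\ll N_{33}$. Large atmospheric mixing therefore requires the leading terms of $N_{33}$ and of $N_{23}$ to cancel. The first condition fixes $\rho$. The second fixes $z=h'^2/b'$ if $a=0$, and $w=a'/(h'c')$ if $b=0$. The ratio $p=N_{13}/N_{22}$ is then determined. Table~\ref{forms} lists the entries of (\ref{seesaw}) and the outcome.

The quark masses fix what is left. Put $K=\sqrt{m_um_t}/m_c$, which is $0.826$ at $M_X$ (sect.~3). For $a=0$ one has $m_c/m_t\simeq|b-h^2|$ and $m_um_c/m_t^2\simeq c^2|b|$. For $b=0$ one has $m_c/m_t\simeq h^2$ and $m_um_c/m_t^2\simeq|2ahc-a^2|$. Hence
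\begin{align}
a=0:&\quad \left|\frac{c'}{b'}\right|=K\left|\frac{\kappa_c}{\kappa_b}\right||1-z_u|^{3/2},
&& z_u=\frac{\kappa_b}{\kappa_h^2}\,z,\label{pa}\\
b=0:&\quad \left|\frac{c'}{h'^2}\right|=\frac{K|\kappa_c|}{\kappa_h^2\sqrt{|w_u(2-w_u)|}},
&& w_u=\frac{\kappa_h\kappa_c}{\kappa_a}\,w.\label{pb}
\end{align}

In these cases $N_{11}$ and $N_{12}$ are small. The data then require roughly $|p|\approx\sin\theta_{13}/(\sin^2\theta_{23}\cos\theta_{23})\approx0.43$, with corrections of 20--30\%. There are $5\times8=40$ combinations of a row of Table~\ref{forms} with Clebsch factors. Equations (\ref{pa}) and (\ref{pb}) put four of them in the window $0.3<|p|<0.55$, and all four use $M_R^{III}$:
\begin{center}
\begin{tabular}{llll}
$a=0$: & $(\kappa_c,\kappa_b,\kappa_h)=$ & $(1,-3,1)$: $|p|=0.39$, & $(1,1,-3)$: $|p|=0.48$;\\
$b=0$: & $(\kappa_a,\kappa_c,\kappa_h)=$ & $(-3,1,-3)$: $|p|=0.32$, & $(-3,-3,-3)$: $|p|=0.36$.
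\end{tabular}
\end{center}
This leading-order selection is only a guide, and we do not claim that it excludes the other cases. We develop the last of the four. Nothing below depends on the approximations just made.

For the down quarks we extend the Georgi--Jarlskog matrix \cite{gj} by $(1,3)$ and $(2,3)$ entries from $\C$ multiplets. The model is $M_R=M_R^{III}$ together with
\begin{align}
M_u&=A\begin{pmatrix}0&a&c\\a&0&h\\c&h&1\end{pmatrix},&
M_D&=A\begin{pmatrix}0&-3a&-3c\\-3a&0&-3h\\-3c&-3h&1\end{pmatrix},\label{up}\\
M_d&=D\begin{pmatrix}0&f&g\\f&iE&k\\g&k&1\end{pmatrix},&
M_\ell&=D\begin{pmatrix}0&f&-3g\\f&-3iE&-3k\\-3g&-3k&1\end{pmatrix}.\label{down}
\end{align}
Only $g$ is complex. The twelve real parameters are
\[
A,\ a,\ c,\ h;\qquad D,\ f,\ E,\ k,\ |g|,\ \arg g;\qquad y,\ \rho .
\]
A purely imaginary Yukawa entry was proposed in \cite{akms} in connection with the right-angled unitarity triangle. From (\ref{seesaw}) we have, exactly,
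\begin{equation}
N=\begin{pmatrix}
2a'c' & a'h' & a'+h'c'\\
a'h' & \rho a'^2 & h'^2+\rho a'c'\\
a'+h'c' & h'^2+\rho a'c' & 2h'+\rho c'^2
\end{pmatrix},\qquad (a',c',h')=-3\,(a,c,h).
\label{N}
\end{equation}

It remains to give the symmetry. Take $Z_7$ with charges $\alpha_i=(0,1,3)$ for the $\Psi_i$. The sums $\alpha_i+\alpha_j$ for $ij=11,12,22,13,23,33$ are $0,1,2,3,4,6$. They are all different modulo 7, so a Higgs multiplet couples to at most one entry. The multiplets of Table~\ref{higgs} then give (\ref{up}), (\ref{down}) and $M_R^{III}$. As in \cite{ag}, the directions of the VEVs and the choice of phases are assumptions. We do not derive them from a Higgs superpotential.

\section{Renormalization Group Equations and Fits}

We take the charged-fermion data from the 2024 set of \cite{ahs}, and use its benchmark $\tan\beta=10$, $M_{SUSY}=10$ TeV. Define
\[
\xi_f=\exp\Big(-\frac1{16\pi^2}\int y_f^2\,d\ln\mu\Big),\qquad
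J=\frac{3}{32\pi^2}\int_{M_Z}^{M_{SUSY}}y_t^2\,d\ln\mu\simeq0.033 .
\]
The integral in $\xi_f$ runs from $M_{SUSY}$ to $M_X$, except for $\xi_\nu$, where it starts at the mass $y$ of the two heavy right-handed neutrinos. At one loop \cite{scaling} the ratios $m_u/m_c$, $m_s/m_d$, $m_e/m_\mu$, $|V_{ub}/V_{cb}|$, the Cabibbo angle and the CKM phase $\gamma$ do not run appreciably. Between $M_Z$ and $M_X$ the other ratios are multiplied by
\begin{equation}
\frac{m_c}{m_t}:\ e^{-J}\xi_t^3\xi_b,\qquad
\frac{m_s}{m_b}:\ e^{J}\xi_t\xi_b^3,\qquad
|V_{cb}|:\ e^{J}\xi_t\xi_b,\qquad
\frac{m_\mu}{m_\tau}:\ \xi_\tau^3\xi_\nu .
\label{scal}
\end{equation}

These factors can be read from published results. Without thresholds or right-handed neutrinos, the benchmark has $y_\mu/y_s=4.31$ and $y_\tau/y_b=1.330$ at $M_X$ \cite{ahs}, and $m_\mu/m_\tau=0.05861$ (as tabulated in \cite{fm}). Thus $m_s/m_b=0.01809$, against $0.01877$ at $M_Z$, and $\xi_\tau=0.9985$. With $\xi_b\simeq0.999$ this gives $\xi_t=0.935$. The thresholds below lower $\xi_b$ to about $0.998$. From $m_c/m_t=3.68\times10^{-3}$ at $M_Z$ we obtain $(2.90\pm0.07)\times10^{-3}$ at $M_X$. The separate running in \cite{haba} gives $2.92\times10^{-3}$ for $\tan\beta=10$.

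The neutrino Yukawa coupling equals $y_t\simeq0.48$ at $M_X$ and is nearly constant down to $y\approx4\times10^{11}$ GeV (sect.~4). Therefore $\xi_\nu=0.984\pm0.002$, and $m_\mu/m_\tau=0.0577$ at $M_X$.

The $\tan\beta$-enhanced thresholds divide $y_{d,s}$ by $1+\eta_q$ and $y_b$ by $1+\eta_b$. They multiply $V_{ub}$ and $V_{cb}$ by $(1+\eta_b)/(1+\eta_q)$ \cite{ahs}. We count $\eta_q$ and $\eta_b$ as free parameters and neglect their leptonic counterparts. The combination
\[
R=|V_{cb}|\,m_b/m_s
\]
is independent of both, and by (\ref{scal}) it runs only by the factor $\xi_b^{-2}$.

In the MSSM the see-saw matrix is renormalized only through wave functions \cite{kappa}. This holds above, between and below the Majorana masses, so the running does not upset the cancellations in (\ref{N}). At low energy
\begin{equation}
M_\nu\propto ZNZ,\qquad Z={\rm diag}(1,1,\xi),\qquad \xi=\xi_\tau\xi_\nu\simeq0.983 ,
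\label{Z}
\end{equation}
and the same $Z$ multiplies $M_\ell$ from the left. We have omitted an off-diagonal term, which can be written as $Z_{32}\approx0.005$. It is compensated by changing $a$ by 0.04\% and $\rho$ by 0.005\%.

Five observables, $m_t$, $m_\tau$, $m_b$, $m_s$ and $\Delta m^2_{31}$, fix $A$, $D$, $\eta_b$, $\eta_q$ and $y$. The other thirteen are listed in Table~\ref{fit} and depend on nine parameters. To find a solution we solve for
\begin{itemize}
\item $h$ and $c$ from the up-quark mass ratios, and $E$ from $m_\mu/m_\tau$;
\item $f$, $k$ and $g$ from the four CKM quantities;
\item $a$ and $\rho$ from $\theta_{12}$ and $r=\Delta m^2_{21}/\Delta m^2_{31}$.
\end{itemize}
We then shift these inputs within their errors until $m_e/m_\mu$ is reproduced. The result is
\begin{equation}
\begin{gathered}
a=-8.408\times10^{-5},\qquad c=1.104\times10^{-3},\qquad h=0.0543,\qquad \rho=29885,\\
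f=0.00448,\qquad E=0.01913,\qquad k=0.00955,\qquad g=-0.004270+0.002264\,i .
\end{gathered}
\label{point}
\end{equation}
These numbers are to be taken as exact when checking the Appendix. The solution has $y_\tau/y_b=1.001$ and $y_\mu/y_s=2.867$. The thresholds are therefore
\[
\eta_b=\frac{1.001\,\xi_\nu}{1.330}-1=-0.26,\qquad \eta_q=\frac{2.867}{4.31}-1=-0.33 .
\]
This lies in the range $\eta_b>-0.3$ for which \cite{ahs} finds the above treatment accurate to better than 1\%.

\section{Discussion of the results}

Table~\ref{fit} compares (\ref{point}) with the data. Treating the errors as independent, we find
\begin{equation}
\chi^2=8.6\quad\text{for}\quad 18-14=4\ \text{degrees of freedom}.
\end{equation}
This is an upper bound on the minimum. The largest deviation, about two standard deviations, is in $m_s/m_d$. With the more conservative 2022 error on that ratio \cite{ahs}, the same point has $\chi^2\approx5$.

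The four relations can be displayed as follows. The forms marked $\simeq$ are for orientation; the table uses the exact matrices.

\medskip\noindent{\it The Cabibbo angle.} Because $M_{d,22}$ is imaginary, the up and down $(1,2)$ rotations add in quadrature. This gives a variant of Fritzsch's relation \cite{fritzsch}:
\begin{equation}
\tan^2\theta_C\simeq\frac{m_d/m_s}{|1+iEg^2/f^2|}+\frac{(1+3w)^2}{6w+9w^2}\,\frac{m_u}{m_c},
\qquad w=-\frac{a}{3hc}=0.4675 .
\end{equation}

\noindent{\it The electron mass.} The determinants of (\ref{down}) give, exactly,
\begin{equation}
\frac{m_em_\mu m_\tau}{m_dm_sm_b}=\left|\frac{f^2-18fgk-27iEg^2}{f^2-2fgk+iEg^2}\right|=0.762 .
\end{equation}
The Georgi--Jarlskog value is 1, which leads to $m_\mu m_d/(m_sm_e)\approx8$--$9$ instead of the measured $10.58\pm0.11$ \cite{ahs}. Here the entry $g$, already fixed by $V_{ub}$ and $\gamma$, raises the double ratio to $10.80$.

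\medskip\noindent{\it The reactor angle.} In (\ref{N}) the entry $N_{33}$ cancels to better than 1\%, so $\rho\simeq-2h'/c'^2$ and
\begin{equation}
\frac{N_{13}}{N_{22}}\simeq\frac{1+w}{6w^2\sqrt{6w+9w^2}}\;\frac{\sqrt{m_um_t}}{m_c}\simeq0.42 .
\end{equation}
This ratio controls $\theta_{13}$. No free parameter is left for it, since $w$ and $\rho$ have been used for $\theta_{12}$ and $r$. The solution has $\sin^2\theta_{13}=0.0223$, against the measured $0.0224$.

\medskip\noindent{\it The atmospheric angle.} Neglect $N_{11}$, and remove $N_{12}$ by a $(2,3)$ rotation of $3.0^\circ$. The real matrix $ZNZ$ then has one of the two-zero forms of \cite{fgm}. Let $s_{ij},c_{ij},t_{ij}$ refer to its own mixing angles. The first row of the eigenvalue equation says that each eigenvalue is proportional to the ratio of the third to the first component of its eigenvector. On the branch of (\ref{point}) this reads
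\begin{equation}
m_1:m_2:m_3=(t_{12}s_{23}+c_{23}s_{13}):\Big(\frac{s_{23}}{t_{12}}-c_{23}s_{13}\Big):\frac{c_{23}c_{13}^2}{s_{13}} .
\label{ratios}
\end{equation}
Thus $r$, $\theta_{12}$ and $\theta_{13}$ determine both $\theta_{23}$ and $m_1$.

\medskip
Equation (\ref{ratios}) also gives the errors. At $t_{12}=0.668$, $t_{23}=1.035$, $s_{13}=0.151$ its linearization is
\begin{align*}
d\ln r&=2.5\,d\ln t_{23}+1.6\,d\ln s_{13}-9.6\,d\theta_{12},\\
d\ln(m_1/m_3)&=0.82\,d\ln t_{23}+1.2\,d\ln s_{13}+1.8\,d\theta_{12}.
\end{align*}
The experimental errors on $\ln r$, $\ln s_{13}$ and $\theta_{12}$ are $0.011$, $0.013$ and $0.006$. They give $\pm0.012$ for $\sin^2\theta_{23}$ and $\pm3\%$ for $m_1$. The uncertainty of $k$ adds about $0.003$ to the former.

Since $N$ is real, all leptonic CP violation comes from $M_\ell$. Its sign is therefore fixed by the sign of the CKM phase. The departure of $\delta_{CP}$ from $180^\circ$, and also $m_{\beta\beta}$, are set by the charged-lepton mixing angles, which are known to 1--3\%. Rounding the errors upwards where needed, we predict
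\begin{equation}
\boxed{\begin{gathered}
m_1=6.6\pm0.2\ {\rm meV},\qquad m_2=10.9\ {\rm meV},\qquad m_3=50.6\ {\rm meV},\\
\delta_{CP}=156^\circ\pm2^\circ,\qquad \sin^2\theta_{23}=0.490\pm0.015,\qquad m_{\beta\beta}=0.54\pm0.03\ {\rm meV}.
\end{gathered}}
\end{equation}
These errors are linear estimates around (\ref{point}). It follows that $\sum m_i=68$ meV and $m_\beta=11.0$ meV. The Majorana phases, in the Particle Data Group convention, are $\alpha_{21}\simeq164^\circ$ and $\alpha_{31}\simeq170^\circ$.

The normalization $A^2N_{22}/y\approx27$ meV gives $y\approx4\times10^{11}$ GeV, up to a running factor of order one. The right-handed spectrum consists of a degenerate pair at this mass and a single state at $x\approx10^7$ GeV.

The phase $\delta_{CP}$ was not fitted. NuFIT~7.0 finds ${207^\circ}^{+24^\circ}_{-38^\circ}$ \cite{nufit}, which is 1.3 lower errors above our value. Including it gives $\chi^2=10.4$ for five degrees of freedom. In the analysis of \cite{bari} our value lies between the $2\sigma$ and $3\sigma$ limits. The mass sum is slightly above the 95\% bound of 64 meV that DESI obtains in $\Lambda$CDM, and well below its bound with evolving dark energy \cite{desi}.

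The model would be excluded by an established $\sin\delta_{CP}<0$, by $\sin^2\theta_{23}>0.54$, by inverted ordering, or by a light-neutrino signal in planned double beta decay searches. Its values of $m_1$ and $m_{\beta\beta}$ lie outside the ranges found in \cite{cjz}.

\section{Conclusions and remarks}

The programme of \cite{ag} has a solution that agrees with present data. It is obtained by taking the Majorana form $M_R^{III}$ with a free ratio of entries, and an up-quark matrix with zeros at $(1,1)$ and $(2,2)$. The model uses 14 continuous parameters for 18 observables, or 15 if the fixed phase of $M_{d,22}$ is counted. To our knowledge no SO(10) model with so few has been shown to fit data of the present precision.

The calculation contains these approximations:
(a) the running uses one-loop scaling laws normalized to published results;
(b) GUT thresholds, type II contributions and Planck-suppressed operators are neglected;
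(c) the fit is established only for $\tan\beta=10$ and $M_{SUSY}=10$ TeV.
The quoted errors do not cover (b).

The economy also has a price. The textures, Clebsch factors and fixed phases were chosen with the data in view. The value of $\chi^2$ therefore shows consistency, and the independent tests are $\delta_{CP}$, the octant and the mass scale. The entries $N_{33}$ and $N_{23}$ cancel to one part in 160 and in 17; this is radiatively stable but unexplained. The threshold corrections are large, and at $\tan\beta=10$ they need a higgsino mass of several times the squark mass.

Finally, with five $\C$ multiplets the gauge coupling becomes strong just above $M_X$, and we have not studied proton decay. The model of \cite{cjz} is more complete in this respect, since it enforces its zeros with one Higgs multiplet of each kind. A Higgs sector that produces Table~\ref{higgs}, the phases and the scale $y$ remains to be constructed.

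\appendix
\section{Appendix}

\subsection{Diagonalization}

Mass terms are written $f^TMf^c$ with left-handed fields. The columns $v$ of $U_f$ are the eigenvectors of $H=M^\dagger M$, and $V=U_u^\dagger U_d$, $U=U_\ell^\dagger U_\nu$. The adjugate $C$ of $M=M_d/D$ is symmetric, with
\begin{gather*}
C_{11}=iE-k^2,\qquad C_{12}=gk-f,\qquad C_{13}=fk-iEg,\\
C_{22}=-g^2,\qquad C_{23}=fg,\qquad C_{33}=-f^2,\qquad \det M=2fgk-f^2-iEg^2 .
\end{gather*}
For $M_\ell$ replace $(g,k,E)$ by $-3(g,k,E)$. The squared masses are the roots of
\[
\lambda^3-I_1\lambda^2+I_2\lambda-|\det M|^2=0,\qquad I_1=\sum_{ij}|M_{ij}|^2,\qquad I_2=\sum_{ij}|C_{ij}|^2 .
\]
The eigenvector for a root $\lambda$ is any non-zero column of
\[
{\rm adj}(H-\lambda)=CC^\dagger+\lambda H+\lambda(\lambda-I_1).
\]

\subsection{Charged fermions at the point (\ref{point})}

The eigenvalues of the real matrix $M_u/A$ solve $\lambda^3-\lambda^2-(a^2+c^2+h^2)\lambda=2ahc-a^2$. They are $5.8028\times10^{-6}$, $-2.94685\times10^{-3}$ and $1.002941$, and
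\[
v_u=(0.998813,\,-0.048694,\,0.001541),\qquad v_c=(0.048706,\,0.997350,\,-0.054051).
\]
For the other two matrices, in units of $D$:
\begin{center}
\begin{tabular}{c|c|c}
 & down quarks & charged leptons\\\hline
$I_1$ & $1.0006352$ & $1.0053959$\\
$I_2$ & $4.06871\times10^{-4}$ & $3.34262\times10^{-3}$\\
$10^5\det M$ & $-2.08056-0.00570\,i$ & $-1.33723+0.85135\,i$\\
masses & $0.00103282,\ 0.0201423,\ 1.000114$ & $0.00027419,\ 0.0577553,\ 1.001030$
\end{tabular}
\end{center}
The down-quark eigenvectors are
\begin{align*}
v_d&=(0.975757,\ 0.002240+0.218766i,\ 0.004141-0.004294i),\\
v_b&=(-0.004227-0.002263i,\ 0.009533-0.000172i,\ 0.999943).
\end{align*}
Their scalar products with $v_u$ and $v_c$ are
\begin{align*}
V_{ud}&=0.974495-0.010659i, & V_{ub}&=-0.003144-0.002252i,\\
V_{cd}&=0.049535+0.218418i, & V_{cb}&=-0.044746-0.000282i .
\end{align*}
Hence $|V_{us}|=0.22412$ by unitarity, $|V_{ub}/V_{cb}|=0.0864$, $R=2.222$, and
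\[
\gamma=\arg\left(-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}\right)=66.9^\circ .
\]
For the charged leptons at $M_X$,
\begin{align*}
v_e&\propto(1,\ -0.001986-0.084138i,\ -0.012866+0.004385i),\\
v_\tau&\propto(0.012668+0.006793i,\ -0.028660-0.001675i,\ 1).
\end{align*}
Under $M_\ell\to ZM_\ell$ these become $Z^{-1}v_e$ and $Zv_\tau$, up to terms of relative order $(1-\xi)m_\mu^2/m_\tau^2$. Normalizing, and taking $v_\mu^*=v_\tau\times v_e$ so that $\det U_\ell=1$, we get
\[
U_\ell^\dagger=\begin{pmatrix}
0.99638 & -0.00198+0.08383i & -0.01304-0.00445i\\
0.00237+0.08368i & 0.99605+0.00003i & 0.02959+0.00060i\\
0.01288-0.00691i & -0.02914+0.00170i & 0.99947
\end{pmatrix}.
\]

\subsection{Neutrinos at the point (\ref{point})}

Equation (\ref{N}) gives
\[
10^3\,(N_{11},N_{12},N_{13},N_{22},N_{23},N_{33})=(-0.00167,\,-0.04109,\,0.79176,\,1.90143,\,1.56992,\,2.01885).
\]
With (\ref{Z}),
\[
\frac{ZNZ}{N_{22}}=\begin{pmatrix}
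-0.00088&-0.02161&0.40933\\
-0.02161&1&0.81161\\
0.40933&0.81161&1.02596
\end{pmatrix}.
\]
The characteristic polynomial is $\lambda^3-2.025077\lambda^2+0.197445\lambda+0.182707$. Its roots are
\[
\lambda_i=-0.24359,\quad 0.40177,\quad 1.86689,
\]
so $r=0.02980$. The value $\Delta m^2_{31}=2.514\times10^{-3}$ eV$^2$ then gives $m_i=|\lambda_i|\times27.09$ meV. The eigenvectors are the columns of
\[
O=\begin{pmatrix}
0.82190&-0.54932&0.15077\\
0.32128&0.66559&0.67363\\
-0.47039&-0.50522&0.72353
\end{pmatrix},\qquad \det O=1 .
\]
Apart from a Majorana factor $i$ in its first column, $U=U_\ell^\dagger O$. The entries we need are
\begin{gather*}
U_{e1}=0.82443+0.02903i,\qquad U_{e2}=-0.54206+0.05805i,\qquad U_{e3}=0.13945+0.05326i,\\
U_{\mu3}=0.69274+0.01308i,\qquad U_{\tau3}=0.70545+0.00011i .
\end{gather*}
They give the three angles of Table~\ref{fit}, and $m_{\beta\beta}=27.09\,|\sum_i\lambda_iU_{ei}^2|$ meV $=0.54$ meV.

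The following combination is invariant under rephasing, and equals $\delta_{CP}$ in the standard parametrization (see also \cite{yang}):
\[
\arg\frac{U_{e1}U_{e2}U_{\mu3}U_{\tau3}}{U_{e3}\det U}=2.0^\circ+173.9^\circ+1.1^\circ+0.0^\circ-20.9^\circ=156.1^\circ .
\]

\clearpage
\section*{Tables}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|cccc|c|c|}
\hline
 & $M_R$ & $N_{13}$ & $N_{22}$ & $N_{23}$ & $N_{33}$ & condition & $|p|$\\\hline
$a=0$ & I & $\rho c$ & $\rho h^2$ & $\rho h+bc$ & $\rho+2ch$ & $z=\frac12$ & $|2c/b|$\\
$a=0$ & II & $c^2$ & $\rho b^2$ & $\rho bh+ch$ & $\rho h^2+2c$ & $z=2$ & $|c/b|$\\
$a=0$ & III & $hc$ & $2bh$ & $b+h^2$ & $\rho c^2+2h$ & $z=-1$ & $|c/2b|$\\
$b=0$ & II & $\rho ah+c^2$ & $2ah$ & $a+ch$ & $\rho h^2+2c$ & $w=-1$ & $|3c/2h^2|$\\
$b=0$ & III & $a+ch$ & $\rho a^2$ & $\rho ac+h^2$ & $\rho c^2+2h$ & $w=\frac12$ & $|3c/h^2|$\\\hline
\end{tabular}
\caption{Entries of the see-saw matrix (\ref{seesaw}). All letters refer to $M_D$, with the primes omitted. The last two columns follow from setting $N_{23}$ and $N_{33}$ to zero at leading order. The case $b=0$ with form I is left out because it has $N_{13}=(c/h)N_{23}$, without the enhancement of the other rows.}
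\label{forms}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|l|cc|ccccc|}
\hline
multiplet & $\X^{33}$ & $\X^{12}$ & $\C^{11}$ & $\C^{12}$ & $\C^{22}$ & $\C^{13}$ & $\C^{23}$\\
$Z_7$ charge & 1 & 6 & 0 & 6 & 5 & 4 & 3\\\hline
$M_u/A$ & 1 & -- & -- & $a$ & -- & $c$ & $h$\\
$M_d/D$ & 1 & $f$ & -- & -- & $iE$ & $g$ & $k$\\
$M_R$ & -- & -- & $x$ & -- & -- & -- & $y$\\\hline
\end{tabular}
\caption{The Higgs multiplets and the entries generated by their VEVs. A dash means no VEV in that direction.}
\label{higgs}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|r|}
\hline
observable & data & model & pull\\\hline
$10^3\,m_u/m_c$ & $1.978\pm0.054$ & 1.969 & $-0.17$\\
$10^3\,m_c/m_t$ & $2.90\pm0.07$ & 2.938 & $+0.55$\\
$m_s/m_d$ & $19.91\pm0.21$ & 19.50 & $-1.94$\\
$10^3\,m_e/m_\mu$ & $4.747\pm0.005$ & 4.7475 & $+0.12$\\
$m_\mu/m_\tau$ & $0.0577\pm0.0001$ & 0.05770 & $-0.04$\\
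$|V_{us}|$ & $0.2251\pm0.0008$ & 0.22412 & $-1.22$\\
$|V_{ub}/V_{cb}|$ & $0.0882\pm0.0021$ & 0.0864 & $-0.87$\\
$\gamma$ & $65.2^\circ\pm1.3^\circ$ & $66.9^\circ$ & $+1.28$\\
$R$ & $2.243\pm0.039$ & 2.222 & $-0.54$\\\hline
$\sin^2\theta_{12}$ & $0.3039^{+0.0054}_{-0.0055}$ & 0.3040 & $+0.01$\\
$\sin^2\theta_{13}$ & $0.02240^{+0.00052}_{-0.00057}$ & 0.02228 & $-0.20$\\
$\sin^2\theta_{23}$ & $0.480^{+0.076}_{-0.015}$ & 0.491 & $+0.14$\\
$r$ & $0.02964\pm0.00033$ & 0.02980 & $+0.48$\\\hline
\end{tabular}
\caption{The solution (\ref{point}) against the data. The upper block is at $M_X$ and is derived from \cite{ahs} as in sect.~3. The ratio $m_s/m_d$ is obtained from the double ratio given there, and the lepton mass ratios carry theory errors. The lower block is at low energy and is from \cite{nufit} (normal ordering, ``ATM-IC23'').}
\label{fit}
\end{table}

\end{document}
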